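\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}

\title[Linear subspaces on smooth hypersurfaces]
      {On the Number of Maximal Linear Subspaces of a Smooth Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\PP^{2r+1}$ be a smooth hypersurface of degree $d\ge3$ over
an algebraically closed field, and let $N(X)$ be the number of
$r$-planes on $X$. For $r=1$, Page, Ryan and Smith found an upper bound
for $N(X)$ which is attained only by the Hermitian surfaces. We prove
that for every $r$ and every $d\ge2(r+1)^2$ one has
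\[
   N(X)\le\prod_{i=0}^{r}\bigl((d-1)^{2i+1}+1\bigr),
\]
with equality exactly when $X$ is Hermitian. In every degree, a
non-Hermitian $X$ satisfies $N(X)\le(r+2)d^{(r+1)^2-1/2}$. If the
characteristic is zero or exceeds $d$, then $N(X)=O_r(d^{r+1})$, and
this exponent is optimal. The proofs use the order of contact of a
general tangent line, the Gauss map, and an excess component in
B\'ezout's theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p\ge0$, and
let $X\subset\PP^{2r+1}$, $r\ge1$, be a smooth hypersurface of degree
$d\ge3$ over $k$. A linear subspace of $X$ has dimension at most $r$,
and there are only finitely many of dimension $r$; see Starr's appendix
to \cite{BHB}. We call them the $r$-planes of $X$ and denote their
number by $N(X)$. The $27$ lines on a cubic surface are the first
example.

For surfaces, bounding $N(X)$ is a classical problem. Over $\mathbb C$,
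Salmon's flecnodal divisor gives $N(X)\le d(11d-24)$. This was improved
by Segre \cite{Segre43}, and then by Bauer and Rams \cite{BR}, whose
result also holds for $p>d$. In small characteristic no quadratic bound
exists. Page, Ryan and Smith \cite{PRS} proved that over any field
\[
       N(X)\le d^2(d^2-3d+3),
\]
and that equality holds only for the Fermat surfaces for which $d-1$ is
a power of $p$.

These surfaces have analogues in every dimension. Put $q=d-1$. We call
$X$ \emph{Hermitian} if $q$ is a power of $p$ and $X$ is projectively
equivalent to
\[
       x_1^{q+1}+\cdots+x_{2r+2}^{q+1}=0 .
\]
The linear subspaces of such a hypersurface were studied by Segre
\cite{Segre65}, Shimada \cite{Shimada} and Cheng \cite{Cheng}. Its
number of $r$-planes is
\[
       H_r(d)=\prod_{i=0}^{r}\bigl(q^{2i+1}+1\bigr).
\]
Hermitian hypersurfaces are extremal in several other respects
\cite{Beauville,KKP}, and since $H_1(d)=d^2(d^2-3d+3)$, one is led to
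ask whether $N(X)\le H_r(d)$ for all $r$. The only sharp bound we know
of for $r\ge2$ is due to Degtyarev, Itenberg and Ottem \cite{DIO}: a
smooth complex cubic fourfold has at most $405$ planes.

We answer the question in every dimension, for all degrees beyond an
explicit threshold.

\begin{theorem}\label{thm:main}
Let $X\subset\PP^{2r+1}$ be a smooth hypersurface of degree
$d\ge2(r+1)^2$ over an algebraically closed field. Then
\[
       N(X)\le\prod_{i=0}^{r}\bigl((d-1)^{2i+1}+1\bigr),
\]
and equality holds if and only if $X$ is Hermitian.
\end{theorem}

For each $r\ge2$ this leaves finitely many degrees undecided. We do not
settle them; Section~\ref{sec:remark} contains a partial result.

For fixed $r$, the number $H_r(d)$ is asymptotic to $d^{(r+1)^2}$. Our
second theorem shows that all other hypersurfaces fall short of it by a
power of $d$.

\begin{theorem}\label{thm:gap}
Let $X\subset\PP^{2r+1}$ be a smooth hypersurface of degree $d\ge3$, and
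put $n=r+1$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:gap}
If $X$ is not Hermitian, then $N(X)\le(n+1)\,d^{\,n^2-1/2}$.
\item\label{it:large}
If $p=0$ or $p>d$, then
\[
       N(X)\le\binom{n^2}{n}(n^2-1)^{n^2-n}\,d^{\,n}.
\]
\end{enumerate}
\end{theorem}

The exponent in \ref{it:large} cannot be lowered. Indeed, group the
coordinates in pairs $\{x_a,x_b\}$ and impose on each pair an equation
$x_a=\zeta x_b$ with $\zeta^d=-1$. This produces
$1\cdot3\cdots(2r+1)\,d^{r+1}$ distinct $r$-planes on the Fermat
hypersurface of degree $d$.

The difference between $r=1$ and $r\ge2$ should be stressed. Lines on a
surface are divisors, so one can bound their number by exhibiting one
effective divisor which contains them all, or by the Hodge index
theorem. For $r\ge2$ neither method applies directly. B\'ezout's theorem
on the Grassmannian gives $N(X)\le d^{n^2}$, but this exceeds $H_r(d)$
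by about $(n^2-1)d^{n^2-1}$, and it does not single out the Hermitian
case.

Here is the idea of the proof. Let $f$ be an equation of $X$, and let
$\eps$ be the order of contact of a general tangent line with $X$. A
comparison of degrees shows that either $\eps=2$, or
\[
       f=\sum_i x_i\,g_i^{\,Q},\qquad \eps\le Q,
\]
for a power $Q$ of $p$. In the second case $Q$ divides $d-1$, and
$Q=d-1$ means that $X$ is Hermitian. So for every other $X$ of degree
$d\ge5$,
\[
       \eps\le\frac{d-1}{2}.
\]
On the other hand, each line in an $r$-plane of $X$ has contact of order
greater than $\eps$. We impose this condition at one point of the
$r$-plane. The resulting system has an extraneous component of high
multiplicity, and removing it from the B\'ezout count leaves
\[
       N(X)\le(\eps+n-1)\,d^{\,n^2-1}.
\]
For a non-Hermitian $X$ of large degree, the right-hand side is at most
about half of $H_r(d)$.

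Section~\ref{sec:prelim} fixes coordinates and collects the standard
facts we use. The order of contact is studied in
Section~\ref{sec:contact}. In Section~\ref{sec:equations} we obtain two
bounds for $N(X)$, one from the order of contact and one from the Gauss
map. Both theorems are proved in Section~\ref{sec:proof}.
Section~\ref{sec:remark} discusses small degrees and the size of the gap
in Theorem~\ref{thm:gap}.

\section{Preliminaries}\label{sec:prelim}

Throughout the paper,
\[
       n=r+1\ge2,\qquad q=d-1\ge2,\qquad V=k^{2n},
\]
and $X\subset\PP(V)$ is the smooth hypersurface defined by a form $f$ of
degree $d$. We identify an $r$-plane with an $n$-dimensional subspace
$\Lambda\subset V$.

\subsection{The Hermitian hypersurface}

The following facts are well known; see
\cite{Beauville,Cheng,Segre65,Shimada}.

\begin{lemma}\label{lem:hermitian}
Suppose that $q$ is a power of $p$. Then $X$ is Hermitian if and only if
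$f=\sum_i x_i\ell_i^{\,q}$ for some linear forms $\ell_i$. In that case
$N(X)=H_r(d)$.
\end{lemma}

\begin{proof}
The forms $\sum_i x_i\ell_i^{\,q}$ are those of the shape
$x^{\mathsf T}Ax^{(q)}$, where $A$ is a matrix and $(q)$ denotes the
entrywise $q$-th power. A change of coordinates $g$ replaces $A$ by
$g^{\mathsf T}Ag^{(q)}$. Smoothness means that $A$ is invertible, and
then $A$ can be made the identity by the Lang--Steinberg theorem.

Let $A$ be the identity and put $B(v,w)=\sum_i v_i^qw_i$. Since
\[
       f(v+sw)=f(v)+sB(v,w)+s^qB(w,v)+s^{q+1}f(w),
\]
an $r$-plane $\Lambda$ lies on $X$ if and only if
$\Lambda^{(q)}=\Lambda^\perp$, the orthogonal being taken for the
standard bilinear form. This implies $\Lambda^{(q^2)}=\Lambda$. The
$r$-planes of $X$ are therefore the maximal totally isotropic subspaces
of a nondegenerate Hermitian form on $\F_{q^2}^{2n}$, and there are
$H_r(d)$ of those \cite{Segre65}.
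\end{proof}

\subsection{Coordinates for the $r$-planes}

Given a basis $e_1,\dots,e_{2n}$ of $V$, put
\[
       W_0=\langle e_{n+1},\dots,e_{2n}\rangle,\qquad W=ke_1\oplus W_0 .
\]
An $r$-plane $\Lambda$ with $\Lambda\cap W_0=0$ has a unique basis of
the form
\begin{equation}\label{eq:frame}
       v_i=e_i+\sum_{j=1}^n t_{ij}e_{n+j},\qquad 1\le i\le n .
\end{equation}
The $t_{ij}$ identify these $r$-planes with the points of $\Aff^{n^2}$.
Write
\begin{equation}\label{eq:Ebeta}
       f(v_1+s_2v_2+\cdots+s_nv_n)=\sum_\beta E_\beta(t)\,s^\beta .
\end{equation}
Then $\Lambda$ lies on $X$ if and only if all the $E_\beta$ vanish. Each
$E_\beta$ has total degree at most $d$, and degree at most $|\beta|$ in
the variables $t_{ij}$ with $i\ge2$.

For an $r$-plane $\Lambda$ of $X$, let $M_\Lambda$ be the space of forms
of degree $d$ on $\Lambda$ spanned by the products of a linear form with
a first partial derivative of $f$.

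\begin{lemma}\label{lem:reduced}
Let $\Lambda$ be an $r$-plane of $X$ with $\Lambda\cap W_0=0$.
Differentiation of \eqref{eq:Ebeta} with respect to $t$ defines an
isomorphism from the tangent space of $\Aff^{n^2}$ at $\Lambda$ onto
$M_\Lambda$. In particular $\dim M_\Lambda=n^2$, and $N(X)$ is finite.
\end{lemma}

\begin{proof}
Let $h_j$ be the restriction to $\Lambda$ of the derivative of $f$ in
the direction $e_{n+j}$. Both $f$ and its derivatives in the directions
of $\Lambda$ vanish on $\Lambda$. As $X$ is smooth, $h_1,\dots,h_n$ have
no common zero in $\Lambda\setminus\{0\}$, so they form a regular
sequence. Their syzygies are generated by the Koszul relations, whose
coefficients have degree $q\ge2$. Hence there is no syzygy with linear
coefficients.

Let $s_1,\dots,s_n$ be the coordinates on $\Lambda$ given by
\eqref{eq:frame}, so that \eqref{eq:Ebeta} is written in the chart
$s_1=1$. The derivative in the direction $(u_{ij})$ is
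$\sum_{i,j}u_{ij}s_ih_j$, and we have just seen that the $s_ih_j$ are a
basis of $M_\Lambda$. Thus every $r$-plane of $X$ is an isolated point
of the closed subset of the Grassmannian which they form.
\end{proof}

Until Section~\ref{sec:remark} the basis of $V$ is general. In
particular $W_0$ meets no $r$-plane of $X$ outside the origin, and the
common zero set
\[
       Z\subset\Aff^{n^2}
\]
of the $E_\beta$ consists of exactly $N(X)$ points.

\subsection{Two forms of B\'ezout's theorem}

Varieties are allowed to be reducible. The degree of an affine variety
is that of its projective closure.

\begin{lemma}\label{lem:bezout}
\leavevmode
\begin{enumerate}[label=\rm(\roman*)]
\item\label{it:isolated}
Let $\mathcal L$ be a globally generated line bundle on a projective
variety of pure dimension $c$. Any family of sections of $\mathcal L$
has at most $\mathcal L^c$ isolated common zeros. In particular, on an
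affine variety $Y$ of pure dimension $c$, any family of polynomials of
degree at most $d$ has at most $d^c\deg Y$ isolated common zeros.
\item\label{it:components}
Let $F_1,\dots,F_c$ be forms of degree $d$ on a projective space, and
let $Y_1,\dots,Y_s$ be irreducible components of codimension $c$ of
their common zero set. If $F_j$ has multiplicity $\mu_{ij}$ along $Y_i$,
then
\[
       \sum_{i=1}^s\mu_{i1}\cdots\mu_{ic}\deg Y_i\le d^c .
\]
\end{enumerate}
\end{lemma}

For \ref{it:isolated}, note that an isolated common zero remains
isolated when the family is replaced by $c$ general linear combinations,
and apply \cite[Thm.~12.2]{Fulton}. For \ref{it:components}, see
\cite[Thm.~12.3 and Cor.~12.4]{Fulton}. In both statements the zero set
may have further components of larger dimension.

\section{The order of contact of the tangent lines}\label{sec:contact}

For $x,y\in V$ write
\[
       f(x+sy)=\sum_{j=0}^d f_j(x;y)\,s^j .
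\]
The polynomial $f_j$ is bihomogeneous of bidegree $(d-j,j)$. We have
$f_0=f(x)$, $f_d=f(y)$, and $f_1=\sum_i y_i\,\partial f/\partial x_i$.
Define
\[
       \eps=\min\{j\ge2:\ f_j\text{ is not the zero polynomial}\}.
\]
The next lemma says that $\eps$ is the order of contact of a general
tangent line.

\begin{lemma}\label{lem:contact}
The polynomial $f_\eps$ does not vanish identically on
\[
       T=\{(x,y)\in V\times V:\ x\ne0,\ f(x)=f_1(x;y)=0\}.
\]
\end{lemma}

\begin{proof}
The form $f$ is irreducible, and $f_1$ is nonzero of degree $d-1$ in
$x$. So $f$ and $f_1$ define a complete intersection of codimension $2$
in $V\times V$. It is smooth along $T$, because the gradient of $f$ does
not vanish there. The subspace $x=0$ has codimension $2n>2$, so $T$ is
dense in it. A generically reduced complete intersection is reduced;
hence $(f,f_1)$ is the ideal of all polynomials vanishing on $T$.

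Every nonzero bihomogeneous element of this ideal has degree at least
$d-1$ in $x$. But $f_\eps$ is nonzero and has degree $d-\eps\le d-2$ in
$x$.
\end{proof}

If $p>0$, let $Q$ be the largest power of $p$, possibly $1$, such that
\begin{equation}\label{eq:normal}
       f=\sum_{i=1}^{2n}x_i\,g_i^{\,Q}
\end{equation}
for some forms $g_i$. Since $k$ is perfect, $Q$ does not depend on the
coordinates. If $p=0$, put $Q=1$. In both cases
\[
       d-1=mQ
\]
for an integer $m$. By Lemma~\ref{lem:hermitian}, $X$ is Hermitian if
and only if $m=1$.

For plane curves, the relation between the order of contact and the
normal form \eqref{eq:normal} is due to Pardini \cite{Pardini}, Hefez
\cite{Hefez} and Homma \cite{Homma}. We need the following version.

\begin{proposition}\label{prop:normal}
One has $\eps\le\max\{2,Q\}$. In particular $\eps\le d-1$, and if $X$ is
not Hermitian and $d\ge5$, then $\eps\le(d-1)/2$.
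\end{proposition}

\begin{proof}
Suppose that $\eps\ge3$, and let $x^\alpha$ be a monomial occurring in
$f$. It contributes the terms
\[
       \binom{\alpha}{\beta}x^{\alpha-\beta}y^\beta,
       \qquad
       \binom{\alpha}{\beta}=\prod_i\binom{\alpha_i}{\beta_i},
\]
to $f_{|\beta|}$, and contributions of different monomials cannot
cancel. Therefore
\begin{equation}\label{eq:binomial}
       \binom{\alpha}{\beta}=0\ \text{ in }k
       \qquad\text{whenever }2\le|\beta|<\eps .
\end{equation}
This forces $p>0$. By Lucas's theorem, $\binom{\alpha}{\beta}\ne0$ if
each digit of each $\beta_i$ in base $p$ is at most the corresponding
digit of $\alpha_i$.

Let $Q'$ be the least power of $p$ with $Q'\ge\eps$. The units digits of
the $\alpha_i$ have sum at most $1$, since otherwise
\eqref{eq:binomial} would fail for some $\beta$ with $|\beta|=2$. If
$p\le p^a<Q'$, then $2\le p^a<\eps$. Taking for $\beta$ the vector with
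a single nonzero entry $p^a$, we see that the digit of each $\alpha_i$
at $p^a$ is zero. Thus $x^\alpha$ is either a $Q'$-th power, or a
$Q'$-th power times one variable.

The residue of $d$ modulo $Q'$ decides between these two cases, so the
same case occurs for all monomials of $f$. The first is impossible,
because $f$ is irreducible. Hence \eqref{eq:normal} holds with $Q'$ in
place of $Q$, and $\eps\le Q'\le Q$. The remaining assertions follow
from $d-1=mQ$.
\end{proof}

\section{The equations forced on the $r$-planes}\label{sec:equations}

We construct two varieties of small degree containing $Z$. The first is
useful when $\eps$ is small compared with $d$.

\begin{proposition}\label{prop:contact-bound}
For every smooth $X$ of degree $d\ge3$,
\[
       N(X)\le d^{\,n^2}-d^{\,n^2-n}(d-1)^{n-1}(d-\eps)
           \le(\eps+n-1)\,d^{\,n^2-1}.
\]
\end{proposition}

\begin{proof}
We may assume that $N(X)>0$. Consider the following $n+1$ equations in
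$(x,y_2,\dots,y_n)\in V^n$:
\begin{equation}\label{eq:system}
       f(x)=0,\qquad
       f_1(x;y_i)=0\quad(2\le i\le n),\qquad
       f_\eps(x;y_2)=0 .
\end{equation}
On the open set $x\ne0$, the first $n$ of them define a vector bundle
over the punctured cone over $X$. It is irreducible of codimension $n$,
and by Lemma~\ref{lem:contact} the last equation does not hold
identically on it. Let $\Omega\subset V^n$ be the open set of linearly
independent $n$-tuples. It follows that \eqref{eq:system} defines a
subvariety $\Sigma\subset\Omega$ of pure codimension $n+1$.

The variety
\[
       B=\{(x,y_2,\dots,y_n):\ x\in W\setminus\{0\},\ y_i\in e_i+W_0\}
\]
is contained in $\Omega$ and has dimension $n^2+1$. The group
$\mathrm{GL}(V)$ is transitive on $\Omega$, and our basis is general. By
Kleiman's theorem on the dimension of the intersection with a general
translate \cite[Thm.~2(i)]{Kleiman}, which holds in every
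characteristic, $\Sigma\cap B$ has pure dimension $n^2-n$.

Let $\xi$ be the $e_1$-coordinate of $x\in W$. By \eqref{eq:frame}, the
part of $B$ where $\xi=1$ is our chart $\Aff^{n^2}$. Put
\[
       Y=\Sigma\cap\Aff^{n^2}.
\]
Any $n$ vectors in an $r$-plane of $X$ satisfy \eqref{eq:system}, so
$Z\subset Y$. Moreover $\Sigma\cap B$ is stable under scaling of $x$.
This has two consequences. First, $Y$ has pure dimension $n^2-n-1$.
Second, the projection
\begin{equation}\label{eq:projection}
       \Sigma\cap B\longrightarrow\Aff^{n^2-n},\qquad
       (x,y_2,\dots,y_n)\longmapsto(y_2,\dots,y_n),
\end{equation}
is not dominant.

We now bound $\deg Y$. Introduce a variable $z$ and substitute
\[
       x\in W,\qquad y_i=ze_i+\sum_{j=1}^nt_{ij}e_{n+j}\quad(2\le i\le n)
\]
into \eqref{eq:system}. We obtain $n+1$ forms of degree $d$ on the space
$\PP^{n^2+1}$ with homogeneous coordinates $(x,z,t)$. Let $S$ be their
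common zero set. We exhibit components of $S$ of codimension $n+1$.

The part of $S$ where $\xi z\ne0$ is isomorphic to $k^\times\times Y$.
Its closure $\widetilde Y$ is therefore a union of components of $S$ of
codimension $n+1$. The hyperplane $\xi=z$ contains none of them, and $Y$
is an open subset of its intersection with $\widetilde Y$. Hence
$\deg Y\le\deg\widetilde Y$.

Our forms are homogeneous in $x$ of the positive degrees
\[
       d,\quad\underbrace{d-1,\ \dots,\ d-1}_{n-1},\quad d-\eps .
\]
So they vanish, with these multiplicities, along the linear subspace
$L=\{x=0\}$ of codimension $n+1$. Since \eqref{eq:projection} is not
dominant, $S$ coincides with $L$ over a nonempty open set of values of
$(z:t)$. Thus $L$ is also an irreducible component of $S$.
Lemma~\ref{lem:bezout}\ref{it:components} gives
\[
       \deg\widetilde Y+d(d-1)^{n-1}(d-\eps)\le d^{\,n+1}.
\]

The finite set $Z$ is cut out on $Y$ by polynomials of degree at most
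$d$. By Lemma~\ref{lem:bezout}\ref{it:isolated},
\[
       N(X)\le d^{\,n^2-n-1}\deg Y
       \le d^{\,n^2}
       \left(1-\Bigl(1-\frac1d\Bigr)^{n-1}\Bigl(1-\frac\eps d\Bigr)\right).
\]
This is the first inequality. The second follows from
$1-\prod_i(1-a_i)\le\sum_ia_i$ for $0\le a_i\le1$.
\end{proof}

The second bound is useful when $m=(d-1)/Q$ is small. It depends on a
characterization of the Frobenius map.

\begin{lemma}\label{lem:frobenius}
Suppose that $p>0$. Let $G\colon\PP(V)\to\PP(V)$ be given by forms
$g_1,\dots,g_{2n}$ of degree $m\ge1$ with no common zero. If $G$ maps
every $r$-plane into an $r$-plane, then $m$ is a power of $p$ and each
$g_i$ is the $m$-th power of a linear form.
\end{lemma}

\begin{proof}
The morphism $G$ is finite and surjective. Suppose that $2\le j\le r$
and that $G$ maps every $j$-plane into, and hence onto, a $j$-plane. The
$j$-planes through a given $(j-1)$-plane $A$ cover $\PP(V)$, so two of
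them have different images. Then $G(A)$ lies in the intersection of
these images, hence in a $(j-1)$-plane. By descending induction, $G$
maps lines onto lines.

We claim that $G$ is injective. Suppose that $G(a)=G(b)$ with $a\ne b$,
and choose $c$ off the line $ab$ with $G(c)\ne G(a)$. The lines $ac$ and
$bc$ have the same image $\ell$. Since $G$ is finite, a general line of
the plane $abc$ meets $ac$ and $bc$ in points with different images, so
it is also mapped onto $\ell$. Thus the whole plane is mapped into
$\ell$, which contradicts finiteness.

By the fundamental theorem of projective geometry, $G$ is the composite
of a projectivity and a field automorphism $\sigma$ applied to the
coordinates. Restricting to a line, we see that $\sigma$ is induced by a
bijective morphism $\PP^1\to\PP^1$ fixing $0$, $1$ and $\infty$. Hence
$\sigma(s)=s^{p^a}$ for some $a\ge0$. Forms with no common zero are
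determined up to a common scalar by the morphism they define. Therefore
$m=p^a$, and each $g_i$ is a linear combination of the $x_j^{m}$.
\end{proof}

\begin{proposition}\label{prop:gauss-bound}
If $Q>1$ and $X$ is not Hermitian, then
\[
       N(X)\le(n+1)\,m\,d^{\,n^2-1}.
\]
\end{proposition}

\begin{proof}
Write $f$ as in \eqref{eq:normal} and put $G=(g_1,\dots,g_{2n})$. Since
$Q>1$, we have $\partial f/\partial x_i=g_i^{\,Q}$. So the $g_i$ have no
common zero in $\PP(V)$, and the Gauss map of $X$ is $G$ followed by a
power of Frobenius. If $\Lambda$ is an $r$-plane of $X$, then
\[
       \sum_i w_i\,g_i(v)^Q=f_1(v;w)=0\qquad(v,w\in\Lambda).
\]
Taking $Q$-th roots shows that the vectors $G(v)$, $v\in\Lambda$, lie in
a subspace of dimension $n$.

This property fails for some $r$-plane of $\PP(V)$. Otherwise
Lemma~\ref{lem:frobenius} would give $f=\sum_ix_i\ell_i^{\,q}$ with
$q=mQ$ a power of $p$, and $X$ would be Hermitian. Failure of the
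property is an open condition, so it occurs at some point of
$\Aff^{n^2}$. Hence there are constants $c_{ai}$, $0\le a\le n$, such
that the $n+1$ vectors
\[
       G\Bigl(\sum_{i=1}^nc_{ai}v_i\Bigr),\qquad0\le a\le n,
\]
are linearly independent for some value of $t$. One of their maximal
minors is then a nonzero polynomial in $t$ of degree at most $(n+1)m$.
It vanishes on $Z$ by the first paragraph. Now apply
Lemma~\ref{lem:bezout}\ref{it:isolated} to the hypersurface which it
defines.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $X$ is Hermitian, equality holds by Lemma~\ref{lem:hermitian}.
Suppose that it is not. As $d\ge2n^2\ge8$,
Propositions~\ref{prop:normal} and~\ref{prop:contact-bound} give
\[
       N(X)\le\Bigl(\frac d2+n-\frac32\Bigr)d^{\,n^2-1}.
\]
The polynomial $n^2-5n+15/2$ has no real root, so
$n-3/2<n^2/5\le d/10$. Therefore
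\[
       N(X)<\frac35\,d^{\,n^2}.
\]
On the other hand, $3+5+\cdots+(2r+1)=n^2-1$, whence
\[
       H_r(d)>d\,(d-1)^{n^2-1}=d^{\,n^2}\Bigl(1-\frac1d\Bigr)^{n^2-1}.
\]
Since $n^2-1\le(d-1)/2$ and $(1-1/d)^{d-1}>e^{-1}$, we obtain
\[
       H_r(d)>e^{-1/2}\,d^{\,n^2}>\frac35\,d^{\,n^2}>N(X).\qedhere
\]
\end{proof}

For Theorem~\ref{thm:gap}\ref{it:large} we use the usual Wronskian bound
for the orders of a linear system at a general point; compare \cite{SV}
for curves.

\begin{lemma}\label{lem:jets}
Suppose that $p=0$ or $p>d$. Let $M$ be a space of forms of degree $d$
on $\PP^r$, with $\dim M=\mu\ge1$. Then at a general point of $\PP^r$
every nonzero element of $M$ has multiplicity less than $\mu$.
\end{lemma}

\begin{proof}
Dehomogenize, let $F_1,\dots,F_\mu$ be a basis of $M$, and let $K$ be
the function field of $\PP^r$. For $j\ge0$ put
\[
       R_j=\Bigl\{a\in K^\mu:\
       \sum_ia_i\,\partial^\beta F_i=0\text{ for all }|\beta|\le j\Bigr\}.
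\]
These are decreasing $K$-subspaces. We have $\dim R_0=\mu-1$, and
$R_d=0$ by Taylor's formula, which applies by the assumption on $p$. By
the Leibniz rule, $a\in R_{j+1}$ if and only if $a$ and all its first
partial derivatives lie in $R_j$. So $R_j=R_{j+1}$ implies
$R_{j+1}=R_{j+2}$. The dimensions therefore decrease strictly until they
reach zero, and $R_{\mu-1}=0$. In other words, the matrix
$(\partial^\beta F_i)_{|\beta|<\mu}$ has rank $\mu$ at a general point.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Suppose that $X$ is not Hermitian. If $Q=1$, then $\eps=2$ by
Proposition~\ref{prop:normal}, and
Proposition~\ref{prop:contact-bound} gives $N(X)\le(n+1)d^{n^2-1}$. If
$Q>1$, then $\eps+n-1\le Q+n-1\le(n+1)Q$.
Propositions~\ref{prop:contact-bound} and~\ref{prop:gauss-bound} now
give
\[
       N(X)\le(n+1)\min\{Q,m\}\,d^{\,n^2-1}.
\]
Since $mQ<d$, the minimum is less than $\sqrt d$. This proves
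\ref{it:gap}.

Now let $p=0$ or $p>d$, and let $\Lambda$ be an $r$-plane of $X$. The
vector $v_1$ spans $\Lambda\cap W$. Since $W$ is general and $X$ has
finitely many $r$-planes, we may assume for each $\Lambda$ that the
conclusion of Lemma~\ref{lem:jets} holds for $M_\Lambda$ at the point
$[v_1]$. So no nonzero element of $M_\Lambda$ vanishes to order $n^2$ at
$s_2=\cdots=s_n=0$. By Lemma~\ref{lem:reduced}, this says that the
differentials at $\Lambda$ of the polynomials
\[
       E_\beta,\qquad|\beta|\le n^2-1,
\]
have no common kernel. Hence $\Lambda$ is an isolated common zero of
these polynomials alone.

They have degree at most $d$ in the $n$ variables $t_{1j}$, and degree
at most $n^2-1$ in the other $n^2-n$ variables. We regard them as
sections of $\cO(d,n^2-1)$ on $\PP^n\times\PP^{n^2-n}$. The top
self-intersection of this line bundle is
\[
       \binom{n^2}{n}\,d^{\,n}(n^2-1)^{n^2-n},
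\]
and \ref{it:large} follows from
Lemma~\ref{lem:bezout}\ref{it:isolated}.
\end{proof}

\section{Remarks on small degrees and on the gap}\label{sec:remark}

On a Hermitian hypersurface, exactly $q^{n^2}$ of the $r$-planes are
disjoint from a given one. This part of the count is extremal in every
degree.

\begin{proposition}\label{prop:disjoint}
Let $X$ be smooth of degree $d\ge3$, and let $\Lambda$ be an $r$-plane
of $X$. At most $(d-1)^{n^2}$ of the $r$-planes of $X$ are disjoint from
$\Lambda$.
\end{proposition}

\begin{proof}
Choose the basis of $V$ so that $W_0=\Lambda$. The $r$-planes in
question are the common zeros of the $E_\beta$. The terms of degree $d$
in $t$ in \eqref{eq:Ebeta} come from the restriction of $f$ to $W_0$,
which is zero. So the $E_\beta$ have degree at most $d-1$, and
Lemma~\ref{lem:bezout}\ref{it:isolated} applies.
\end{proof}

For $r=1$ this recovers the inequality of \cite{PRS}. Let $N=N(X)>0$,
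and let $\kappa$ be the average number of other lines met by a line of
$X$. The sum of all lines has degree $N$ and self-intersection
$N(\kappa+2-d)$, so $\kappa\le N/d+d-2$ by the Hodge index theorem.
Together with $N\le1+\kappa+q^4$, this gives $N\le(q+1)(q^3+1)$. For
$r\ge2$ we have no comparably precise bound for the number of $r$-planes
meeting a given one. Such a bound would remove the restriction on $d$
from the inequality in Theorem~\ref{thm:main}.

We do not claim that the exponent in Theorem~\ref{thm:gap}\ref{it:gap}
is optimal. However, it cannot be lowered below $r^2$.

\begin{proposition}\label{prop:example}
Let $q$ be a power of $p$. There is a smooth non-Hermitian hypersurface
$X\subset\PP^{2r+1}$ of degree $q+1$ with
\[
       N(X)\ge\prod_{i=0}^{r-1}\bigl(q^{2i+1}+1\bigr)>q^{r^2}.
\]
\end{proposition}

\begin{proof}
Take
\[
       f=x_3^{q+1}+\cdots+x_{2n}^{q+1}+x_1h,
\]
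where $h$ is a general form of degree $q$. On the hyperplane $x_1=0$,
the only possible singular point is $P=(0:1:0:\cdots:0)$, and $X$ is
smooth there because $h(P)\ne0$. Being singular at a given point with
$x_1\ne0$ imposes $2n$ independent affine-linear conditions on $h$,
while such points vary in dimension $2n-1$. So $X$ is smooth. The
monomial $x_1x_2x_3^{q-1}$ occurs in $f$, so $X$ is not Hermitian, by
Lemma~\ref{lem:hermitian}.

The section $x_1=0$ is the cone with vertex $P$ over the Fermat
hypersurface of degree $q+1$ in $\PP^{2r-1}$. Joining $P$ to the
$(r-1)$-planes of that hypersurface gives the required $r$-planes.
\end{proof}

For $r\ge2$ we have $r^2>r+1$. Thus the hypothesis on the characteristic
in Theorem~\ref{thm:gap}\ref{it:large} cannot be replaced by the
hypothesis that $X$ is not Hermitian.

\begin{thebibliography}{99}

\bibitem{BR}
T.~Bauer and S.~Rams,
\emph{Counting lines on projective surfaces},
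Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{24} (2023).

\bibitem{Beauville}
A.~Beauville,
\emph{Sur les hypersurfaces dont les sections hyperplanes sont \`a
module constant},
The Grothendieck Festschrift, Vol.~I, Birkh\"auser, 1990, 121--133.

\bibitem{BHB}
T.~D. Browning and D.~R. Heath-Brown,
\emph{The density of rational points on non-singular hypersurfaces, II},
with an appendix by J.~M. Starr,
Proc. London Math. Soc. (3) \textbf{93} (2006), 273--303.

\bibitem{Cheng}
R.~Cheng,
\emph{$q$-bic hypersurfaces and their Fano schemes},
arXiv:2307.06160.

\bibitem{DIO}
A.~Degtyarev, I.~Itenberg and J.~C. Ottem,
\emph{Planes in cubic fourfolds},
Algebr. Geom. \textbf{10} (2023), 228--258.

\bibitem{Fulton}
W.~Fulton,
\emph{Intersection Theory}, 2nd ed., Springer, 1998.

\bibitem{Hefez}
A.~Hefez,
\emph{Non-reflexive curves},
Compositio Math. \textbf{69} (1989), 3--35.

\bibitem{Homma}
M.~Homma,
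\emph{A souped-up version of Pardini's theorem and its application to
funny curves},
Compositio Math. \textbf{71} (1989), 295--302.

\bibitem{KKP}
Z.~Kadyrsizova, J.~Kenkel, J.~Page, J.~Singh, K.~E. Smith, A.~Vraciu and
E.~E. Witt,
\emph{Lower bounds on the $F$-pure threshold and extremal
singularities},
Trans. Amer. Math. Soc. Ser.~B \textbf{9} (2022), 977--1005.

\bibitem{Kleiman}
S.~L. Kleiman,
\emph{The transversality of a general translate},
Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{PRS}
J.~Page, T.~Ryan and K.~E. Smith,
\emph{Smooth surfaces with maximal lines},
arXiv:2406.15868.

\bibitem{Pardini}
R.~Pardini,
\emph{Some remarks on plane curves over fields of finite
characteristic},
Compositio Math. \textbf{60} (1986), 3--17.

\bibitem{Segre43}
B.~Segre,
\emph{The maximum number of lines lying on a quartic surface},
Quart. J. Math. Oxford Ser. \textbf{14} (1943), 86--96.

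\bibitem{Segre65}
B.~Segre,
\emph{Forme e geometrie hermitiane, con particolare riguardo al caso
finito},
Ann. Mat. Pura Appl. (4) \textbf{70} (1965), 1--201.

\bibitem{Shimada}
I.~Shimada,
\emph{Lattices of algebraic cycles on Fermat varieties in positive
characteristics},
Proc. London Math. Soc. (3) \textbf{82} (2001), 131--172.

\bibitem{SV}
K.-O. St\"ohr and J.~F. Voloch,
\emph{Weierstrass points and curves over finite fields},
Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\end{thebibliography}

\end{document}
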